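\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\EE}{{\mathbb E}}
\DeclareMathOperator{\lca}{lca}

\title[]{How many reticulations can a set of phylogenetic trees require?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Any $t$ rooted binary phylogenetic trees on the same $n$ leaves are displayed by a network with $(t-1)n$ reticulations. We ask how many of these reticulations can always be saved. For three trees, the order of the answer was only known to lie between $\log\log n$ and $n/\log n$. We show that it is $n^{1/3}$ and give three explicit caterpillars that attain this order. In contrast, $\Omega(n/\log^2 n)$ reticulations can be saved for every $t\ge 200$. For each fixed $\varepsilon>0$ and $(\log n)^{\varepsilon}\le t\le \log n$, we show that the answer is $\Theta(t^2n/\log n)$, which matches a counting bound of Weller and Zeh. Consequently, the worst case is $(t-1)n-o(n)$ if and only if $t=o(\sqrt{\log n})$. Our networks are built from cherry-picking sequences in which leaves may be relabelled, so that a step paid for by one tree can transport the leaves of others.
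\end{abstract}

\maketitle

\section{Introduction}

When hybridisation or lateral gene transfer has taken place, different genes of the same species can have different phylogenetic trees. A standard way to reconcile these trees is to embed all of them in a phylogenetic network with as few reticulations as possible. For $t$ rooted binary trees on $n$ leaves, there is always a trivial solution with $(t-1)n$ reticulations: place the trees side by side under a common root and merge the $t$ copies of each leaf. This network uses no similarity between the trees. Let $h(n,t)$ be the number of reticulations needed in the worst case, and let
$$\delta(n,t)=(t-1)n-h(n,t).$$
Thus $\delta(n,t)$ measures the structure that $t$ trees cannot avoid having in common.

For two trees, $h(n,2)=n-2$~\cite{baroni05}. Van Iersel et al.~\cite{iersel24} constructed three caterpillars that need $(3/2-o(1))n$ reticulations and posed the problem for general $t$. Weller and Zeh~\cite{weller26} found the leading term for $t=o(\log n)$. Their counting argument gives $\delta(n,t)=O(t^2n/\log n)$, so that $\delta(n,t)=o(n)$ if $t=o(\sqrt{\log n})$ and $\delta(n,t)=o(tn)$ if $t=o(\log n)$. The best constructions that we know of are due to Wu and Zhang~\cite{wu24} (see also~\cite{weller26}), who showed that $2n-2-\Omega(\log\log n)$ reticulations suffice for three trees and that $(t-1)(n-2)-\Omega(\min\{t^{3/2},n^3\})$ suffice in general. For $3\le t\le \log n$, this leaves $\delta(n,t)$ anywhere between polylogarithmic and nearly linear in $n$.

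We determine the order of $\delta(n,t)$ at both ends of this range. The first part of the paper shows that
$$h(n,3)=2n-\Theta(n^{1/3})$$
(Theorem~\ref{t:three}). This improves both known bounds, and the extremal trees are explicit. The second part shows that larger collections behave differently. We have $\delta(n,t)=\Omega(n/\log^2n)$ for all $t\ge 200$ (Theorem~\ref{t:constant}) and, for each fixed $\varepsilon>0$,
$$h(n,t)=(t-1)n-\Theta\left(\frac{t^2n}{\log n}\right)\qquad\text{whenever } (\log n)^{\varepsilon}\le t\le\log n$$
(Theorem~\ref{t:many}). In particular, both sufficient conditions of Weller and Zeh are also necessary (Corollary~\ref{c:thresholds}). We do not determine the exact order of $\delta(n,t)$ for $4\le t\le(\log n)^{o(1)}$. There, the remaining gap is polylogarithmic if $t\ge 200$ and polynomial otherwise.

Our formalism resembles the approach that Bordewich et al.~\cite{bordewich24} take to normal networks. Building on~\cite{humphries13,linz19}, they reduce all trees from the bottom up with a single cherry-picking sequence, tailor the permitted sequences to the class of networks, and read off the number of reticulations from the length of the sequence. They restrict the sequences in order to exclude shortcuts. Since our networks are unrestricted, we relax the sequences instead: a step that picks a cherry in one tree may also relabel a leaf in any other tree. The new labels play a role similar to that of the attached leaves in~\cite{linz19}. For many trees, we arrange steps that some of the trees need anyway into a switching network. Each remaining tree can then use this network to bring about $tn/\log n$ of its leaves into position.

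After fixing terminology in Section~\ref{sec:prelim}, we introduce the relaxed sequences in Section~\ref{sec:sequences}. Section~\ref{sec:three} settles the case of three trees, and Section~\ref{sec:circuits} treats $200$ or more trees. Section~\ref{sec:perms} proves two lemmas on permutations, which we use in Section~\ref{sec:many} to construct the switching network.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a set of $n\ge 2$ elements, $[m]=\{1,2,\ldots,m\}$, and $\log$ has base two. No attempt is made to optimise constants.

\noindent{\bf Networks and trees.} A {\it network} on $X$ is an acyclic digraph without parallel edges that has a single root, of out-degree two, and whose vertices of out-degree zero, the {\it leaves}, have in-degree one and form the set $X$. Every other vertex either has in-degree one and out-degree two, or is a {\it reticulation}, with in-degree at least two and out-degree one. A {\it phylogenetic tree}, or simply a {\it tree on $X$}, is a network without reticulations. In a tree, the {\it cluster} of a vertex is the set of leaves that descend from it, $\lca$ denotes the lowest common ancestor, and a {\it cherry} is a pair of leaves with the same parent. The {\it caterpillar} of a linear order on $X$ is the tree whose non-singleton clusters are the initial intervals of size at least two.

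\noindent{\bf Hybridisation number.} A network $\cN$ {\it displays} a tree $\cT$ if it contains a subdivision of $\cT$, called an {\it embedding}. Let $h(\cN)$ be the sum of $d^-(v)-1$ over all reticulations $v$, where $d^-$ denotes in-degree. Equivalently, $h(\cN)=|E(\cN)|-|V(\cN)|+1$. By splitting reticulations, we can make $\cN$ binary, with exactly $h(\cN)$ reticulations. For a collection $\cP$ of trees on $X$, with repetitions allowed, $h(\cP)$ is the minimum of $h(\cN)$ over all networks that display each tree in $\cP$. The maximum of $h(\cP)$ over all collections of $t$ trees is $h(n,t)$. Joining two networks under a new root and merging their leaves adds $n$ reticulations, and so
\begin{equation}\label{e:super}
\delta(n,t+t')\ge\delta(n,t)+\delta(n,t').
\end{equation}
As $\delta(n,1)=0$, the function $\delta$ is non-negative and non-decreasing in $t$.

\noindent{\bf Blocks and stretches.} Let $\cT$ be a tree on $X$, and let $1\le q<n$. A vertex is {\it heavy} if its cluster has more than $q$ elements. A {\it block} is the cluster of a non-heavy child of a heavy vertex. Order $X$ by a depth-first search that visits a heavy child before a non-heavy sibling. Cut this order immediately before the cluster of each heavy vertex that has no heavy child. The resulting intervals are the {\it stretches}. There are fewer than $n/q$ stretches, and each is a union of blocks.

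\begin{lemma}\label{l:stretch}
If $x$ precedes $y$ in a stretch, then no leaf below $\lca(x,y)$ comes after the block that contains $y$.
\end{lemma}

\begin{proof}
This is clear if $x$ and $y$ share a block. Otherwise, the block of $y$ does not start a stretch, so it belongs to the second child of a heavy vertex $v$. The cluster of $v$ ends with this block and begins at the start of some stretch. Hence it contains $x$, and $v=\lca(x,y)$.
\end{proof}

\section{Cherry picking with relabelling}\label{sec:sequences}

Let $\cP$ be a collection of $t$ trees on $X$, and let $z_1,z_2,\ldots$ be new labels. Consider a sequence
$$\sigma=(u_1,v_1),(u_2,v_2),\ldots,(u_s,v_s),$$
where $u_j$ and $v_j$ are distinct elements of $X\cup\{z_1,\ldots,z_{j-1}\}$. In {\it step} $j$, each tree independently does one of the following:
\begin{enumerate}[(i)]
\item nothing;
\item it changes the label of one leaf from $u_j$ or $v_j$ to $z_j$; or
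\item if $u_j$ and $v_j$ label a cherry, it {\it picks} this cherry, that is, it deletes both leaves and labels their parent $z_j$.
\end{enumerate}
We call $\sigma$ a {\it relabelling sequence} for $\cP$ if the choices can be made so that all trees end as single vertices with the same label. As in~\cite{bordewich24}, the {\it weight} of $\sigma$ is $w(\sigma)=s+1-n$.

For example, suppose that three trees have the cherries $\{a,b\}$, $\{b,c\}$, and $\{a,c\}$, respectively. In the step $(a,b)$, the first tree picks its cherry, the second relabels $b$, and the third relabels $a$. The step $(z_1,c)$ then picks the other two cherries. Thus two steps pick three different cherries.

\begin{lemma}\label{l:weight}
If $\sigma$ is a relabelling sequence for $\cP$, then $h(\cP)\le w(\sigma)$.
\end{lemma}

\begin{proof}
Form the acyclic digraph on the labels with edges $(z_j,u_j)$ and $(z_j,v_j)$ for $j\in[s]$. For a given tree, mark the edge from $z_j$ to the old label if it uses (ii) in step $j$, and mark both edges out of $z_j$ if it uses (iii). The tree gives each label to at most one vertex, so the marked edges form an embedding, together with a path to its root from the common final label $z$. Keep only the vertices that are reachable from $z$. These are the $n$ leaves and at most $s$ vertices of out-degree two, so $|E|-|V|+1\le w(\sigma)$. Replacing each vertex of in-degree at least two by a reticulation and its child preserves $|E|-|V|$ and gives a network that displays $\cP$.
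\end{proof}

Reducing the trees one at a time, and then using $t-1$ steps to make their labels agree, gives weight $(t-1)n$. We next isolate the steps on which we will save.

A {\it token} is a pair $(\cT,x)$ with $\cT\in\cP$ and $x\in X$, which we view as a leaf whose label may change. A {\it ladder} between two members $\cT$ and $\cT'$ of $\cP$ consists of leaves $x_0,\ldots,x_a$ of $\cT$ and $y_0,\ldots,y_a$ of $\cT'$, with $a\ge1$, such that, for each $i\in[a]$, the leaf $x_i$ is not in the cluster of $\lca(x_0,\ldots,x_{i-1})$ in $\cT$, and likewise for $y_i$ in $\cT'$. Its $i$th {\it rung} is $\{(\cT,x_i),(\cT',y_i)\}$. The ladder is {\it grounded} if $x_0=y_0$. A list of ladders is {\it ordered} if, whenever two of them involve the same tree, no leaf of the later ladder in this tree lies below the lowest common ancestor of the leaves of the earlier one.

A {\it frame} is an ordered list of ladders together with a set of cherries of trees that are involved in no ladder. Its {\it slots} are these cherries and all rungs with $i\ge1$. The slots are pairwise disjoint pairs of tokens. A cherry is {\it closed} once it has been picked, and a rung is {\it closed} once its tokens have the same label. Any one slot can be closed in at most one step. When closing slots, we pick no cherries other than those of the frame.

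\begin{lemma}\label{l:frame}
Suppose that a frame for $\cP$ has at most $u$ ladders that are not grounded, and that some $m$ of its slots can be closed in at most $m-d$ steps. Then $h(\cP)\le(t-1)n-d+u$.
\end{lemma}

\begin{proof}
Let $M$ be the number of slots. Close all slots and all $0$th rungs in at most $M-d+u$ steps. Then treat the ladders in order and, for each ladder, treat $i=1,\ldots,a$ in turn as follows.

Inductively, $x_0,\ldots,x_{i-1}$ have been reduced to one leaf $x$ of $\cT$, and $y_0,\ldots,y_{i-1}$ to one leaf $y$ of $\cT'$ with the same label. Reduce each of the two subtrees below $\lca(x,x_i)$ to a single leaf, using one step per cherry. These subtrees contain no token of a later rung or ladder. Whenever the leaf that represents $x$ or $x_i$ gets a new label, let $\cT'$ give the same label to $y$ or $y_i$, respectively. Now do the same with the two trees interchanged. The trees then have cherries with the same two labels, and one step picks both.

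Finally, pick all remaining cherries one at a time and make the final labels agree in at most $t-1$ steps. The trees have $t(n-1)$ internal vertices in total. Each slot accounts for one of them that either was picked while closing or shares its step with another. So there are at most
$$(M-d+u)+(t(n-1)-M)+(t-1)=tn-1-d+u$$
steps, and Lemma~\ref{l:weight} applies.
\end{proof}

\section{The worst case for three phylogenetic trees}\label{sec:three}

Beame and Huynh-Ngoc~\cite{beame08} observed that, among any three linear orders on $N$ elements, two have a common subsequence of length at least $N^{1/3}$. Indeed, record for each element and each pair of orders the length of a longest common subsequence ending at that element. Any two elements are compared in the same way by two of the orders, so the resulting $N$ triples are distinct. The first lemma transfers this fact to trees. In the language of~\cite{baroni05}, it finds an acyclic agreement forest for two of the three trees.

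\begin{lemma}\label{l:three-upper}
If $\cP$ consists of three trees on $X$, then $h(\cP)\le 2n-\lfloor n^{1/3}/500\rfloor$.
\end{lemma}

\begin{proof}
Let $d=\lfloor n^{1/3}/500\rfloor$, and assume that $d\ge1$. A pair of leaves, used in each of two trees, is a grounded ladder whose only slot is already closed. By Lemma~\ref{l:frame}, it suffices to find an ordered list of $d$ such pairs for two of the trees.

Form the blocks and stretches of each tree with $q=n/(24d)$. Divide each stretch greedily into {\it segments} of consecutive blocks, so that every segment has at most $2q$ leaves and all but the last have more than $q$. Each tree has at most $2n/q=48d$ segments.

For each of the six ordered pairs $(\cT,\cT')$ of members of $\cP$, choose a maximal set of pairs of leaves such that each pair lies in one block of $\cT$ and in one segment of $\cT'$, and no block or segment is used twice. List these pairs in the order of $\cT'$. By Lemma~\ref{l:stretch}, the list is ordered, so we may assume that it has fewer than $d$ members. The blocks and segments used then contain at most $3qd=n/8$ leaves. Discard these leaves for all six choices of $(\cT,\cT')$. We are left with a set $Y$ of at least $n/4$ leaves and, by maximality, no two of them share a block in one tree and a segment in another.

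The orders of two of the trees have a common subsequence in $Y$ of length at least $(n/4)^{1/3}\ge 3\cdot97d$. Split its first $3\cdot 97d$ elements into consecutive triples. At most $96d$ triples cross a boundary between segments in one of the two trees. Each of the other triples lies in a single segment of both trees, and hence in three different blocks of both trees. Keep the first two leaves of each such triple. By Lemma~\ref{l:stretch}, this gives an ordered list of at least $d$ pairs.
\end{proof}

For the converse, we use signed lexicographic orders, which are the standard examples of orders with short common subsequences (see~\cite{beame09}). Let $m=\lceil n^{1/3}\rceil$, and take $X\subseteq[m]^3$. Let $<_1$, $<_2$, and $<_3$ order the elements $(a,b,c)$ of $X$ lexicographically by
$$(a,b,c),\qquad(a,-b,-c),\qquad\text{and}\qquad(-a,b,-c),$$
respectively, and let $\cT_i$ be the caterpillar of $<_i$.

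\begin{lemma}\label{l:three-lower}
If $\cN$ displays $\cT_1$, $\cT_2$, and $\cT_3$, then $h(\cN)\ge 2n-32m$.
\end{lemma}

\begin{proof}
Fix an embedding of each caterpillar. If $x$ is not the first element of $<_i$, let $\varphi_i(x)$ be the vertex of $\cN$ that corresponds to the parent of $x$ in $\cT_i$. For $i<j$, an {\it $ij$-contact} is a pair $(x,y)$ with $\varphi_i(x)=\varphi_j(y)$. It {\it lies in} a set $Y$ if $x,y\in Y$. As $\cN$ is acyclic, any two $ij$-contacts $(x,y)$ and $(x',y')$ satisfy
\begin{equation}\label{e:contact}
x<_ix'\quad\text{if and only if}\quad y<_jy'.
\end{equation}
An {\it interval} is a subset of $X$ that is consecutive in all three orders. It is {\it clean} if it is a singleton or no contact lies in it. We first partition $X$ into at most $16m$ clean intervals.

Suppose that $<_i$ and $<_j$ are opposite on an interval $Y$. By~\eqref{e:contact}, the ranges spanned by any two $ij$-contacts in $Y$ intersect. Hence some element of $Y$, which we call a {\it pivot}, belongs to all of these ranges.

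A {\it slab} consists of all elements with a given $a$, and a {\it row} of all elements with a given $(a,b)$. Slabs and rows are intervals. The order $<_3$ lists the slabs oppositely to $<_1$ and $<_2$, and it lists the rows oppositely to $<_2$. By~\eqref{e:contact}, at most two slabs contain a $13$-contact or a $23$-contact, and at most one row contains a $23$-contact. On each other slab, $<_1$ and $<_2$ are opposite. Taking a pivot, we split the slab into at most five clean intervals: the pivot, the two remaining parts of its row, the earlier rows, and the later rows. The exceptional slabs consist of at most $2m$ rows, on each of which $<_1$ is opposite to both $<_2$ and $<_3$. If such a row has no $23$-contact, two pivots split it into at most five clean intervals. We split the one remaining row into singletons. This gives at most $5m+10m+m$ parts.

For a part $Y$ with $|Y|\ge2$, let $\cN_Y$ be the union of the minimal subtrees that connect $Y$ in the three embeddings. The $i$th subtree branches at $\varphi_i(x)$ for all but the first element $x$ of $Y$. As $Y$ is clean, $\cN_Y$ has at least $3(|Y|-1)$ vertices of out-degree two. It has $|Y|$ vertices of out-degree zero, so $|E(\cN_Y)|-|V(\cN_Y)|\ge2|Y|-3$. It also has a vertex of in-degree zero, and therefore
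\begin{equation}\label{e:part}
\sum_{v\in V(\cN_Y)}\max\{d^-_{\cN_Y}(v)-1,0\}\ge2|Y|-2.
\end{equation}
Each embedding uses at most one edge into a given vertex, and its subtrees for different parts are edge-disjoint. Hence a vertex with in-degree at least two in both $\cN_Y$ and $\cN_{Y'}$, for distinct parts $Y$ and $Y'$, would require four embeddings. We may therefore sum~\eqref{e:part} over the parts, which gives $h(\cN)\ge2(n-16m)$.
\end{proof}

The last step of this proof is specific to three trees. Other ways in which three trees are special are described in~\cite{iersel16,weller26}. Together, the two lemmas give our first theorem.

\begin{theorem}\label{t:three}
For all $n\ge2$,
$$2n-32\lceil n^{1/3}\rceil\le h(n,3)\le2n-\lfloor n^{1/3}/500\rfloor.$$
\end{theorem}

\section{Two hundred trees always allow a nearly linear saving}\label{sec:circuits}

Suppose that the trees are divided into groups, and that we have a frame in which each slot involves only one group. The {\it slot graph} is the multigraph on $X$ with an edge $xy$ for each slot $\{(\cT,x),(\cT',y)\}$. The {\it colour} of an edge is its group, so edges of different colours involve different trees. A {\it good circuit} is either a loop, or a closed trail without loops in which cyclically consecutive edges have different colours and which has length two or at least three colours.

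The next lemma extends the example in Section~\ref{sec:sequences}. Its proof amounts to triangulating a coloured polygon, an idea familiar from character compatibility~\cite{buneman74}.

\begin{lemma}\label{l:circuit}
The slots of a good circuit of length $m$ can be closed in $m-1$ steps that move no other token.
\end{lemma}

\begin{proof}
A loop is already closed. Otherwise, let the slots be $e_1,\ldots,e_m$, where the tokens of $e_i$ have distinct labels $v_{i-1}$ and $v_i$, with indices modulo $m$. We use induction on $m$, allowing arbitrary labels. If $m=2$, the step $(v_1,v_2)$ closes both slots.

Let $m\ge3$. If some colour occurs only once, say on $e_1$, set $i=2$. Otherwise, choose any $i$ for which $e_{i-1}$, $e_i$, and $e_{i+1}$ have three colours; it exists because at least three colours occur. In both cases, these three slots have distinct colours and, if $m\ge4$, at least three colours occur on the slots other than $e_i$. The step $(v_{i-1},v_i)$ closes $e_i$, and it can give its new label to the adjacent tokens of $e_{i-1}$ and $e_{i+1}$. Induction applies to the remaining $m-1$ slots.
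\end{proof}

\begin{lemma}\label{l:tree}
Let $r$, $D$, and $g$ be positive integers. Let $F$ be a subgraph of a slot graph with at least $6rDn$ edges in which each vertex meets at most $r$ edges of each colour. If $F$ has no good circuit of length at most $2g$, then $F$ contains a complete $D$-ary tree of depth $g$ in which no path with at most three edges repeats a colour.
\end{lemma}

\begin{proof}
The graph $F$ has no loops. A maximal matching in a colour class contains at least a fraction $1/(2r)$ of that class. The union of one such matching for each colour is properly coloured and has at least $3Dn$ edges, so it has a subgraph $F'$ of minimum degree at least $3D$.

Map a complete $D$-ary tree of depth $g$ into $F'$ from the root down. At each internal vertex, choose $D$ edges whose colours differ from the at most $2D$ colours chosen at its parent and grandparent. Then no path with at most three edges repeats a colour. Suppose that two vertices have the same image, and choose them at minimum distance. The path between them maps to a cycle of $F'$ of length at most $2g$. This cycle has length two or at least three colours, so it is a good circuit, a contradiction.
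\end{proof}

\begin{theorem}\label{t:constant}
For all sufficiently large $n$ and all $t\ge200$, we have $\delta(n,t)\ge n/(120\lceil\log n\rceil^2)$.
\end{theorem}

\begin{proof}
We may assume that $t=200$. Let $b=\lceil\log n\rceil$, and form blocks and stretches with $q=120b$.

First, suppose that $120$ of the trees each have at least $n/2$ singleton blocks. Divide them into $60$ groups of two. In each group, match the first $\lceil n/2\rceil$ singleton blocks of the two trees in order, and cut the matching wherever either tree enters a new stretch. There are at most $2n/q$ pieces. By Lemma~\ref{l:stretch}, those with at least two rungs form an ordered list of ladders. Altogether, we obtain a frame with at most $n/b$ ladders and at least $29n$ slots. A complete binary tree of depth $b$ has more than $n$ vertices. So, by Lemma~\ref{l:tree} with $r=D=2$, any $24n$ slots contain a good circuit of length at most $2b$. Hence there are at least $2n/b$ edge-disjoint good circuits, and Lemmas~\ref{l:frame} and~\ref{l:circuit} give a saving of at least $n/b$.

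Otherwise, $80$ of the trees each have at least $n/2$ leaves in larger blocks. Give each of these trees its own colour, and choose in it at least $n/6$ disjoint pairs of leaves, each pair inside a block. The pairs form a properly coloured graph on $X$ with at least $13n$ edges. As long as $12n$ edges remain, map a complete binary tree of depth $b$ into this graph as in the proof of Lemma~\ref{l:tree}. The map is not injective. Take a shortest path in the binary tree, with at least two edges, whose ends have the same image or whose first and last edges come from the same block of the same tree. In the latter case, replace these two edges by the pair formed by their inner ends, which also lies in that block. Either way, we obtain a good circuit whose edges come from at most $2b$ blocks, no block being used twice. Delete the at most $bq$ edges of these blocks and repeat. This gives at least $n/(bq)$ circuits.

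The pairs on these circuits lie in distinct blocks, and so we can treat them as cherries in Lemmas~\ref{l:frame} and~\ref{l:circuit}. Just before a step is to pick such a pair $\{x,y\}$, reduce the two subtrees below $\lca(x,y)$ to single leaves, and let the other tokens involved in that step follow the changes of label. These reductions are needed anyway and use one step per cherry, so the count is unchanged. The saving is at least $n/(bq)$.
\end{proof}

\section{Large sets of permutations}\label{sec:perms}

To save more, we let many trees use the same slots. This section contains the two facts about permutations that make this possible. From now on, $\Delta=2^{15}$, so that $10<\ln\Delta<11$.

The first lemma relies on the form of the van der Waerden bound given by Gurvits~\cite{gurvits08}: every non-negative $W\times W$ matrix $B$ satisfies
$$\operatorname{per}B\ge\frac{W!}{W^W}\,\inf_{x_1,\ldots,x_W>0}\frac{\prod_i\sum_jB_{ij}x_j}{\prod_jx_j}.$$

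\begin{lemma}\label{l:permanent}
A simple graph on $[W]$ with $m$ edges and maximum degree at most $\Delta$ has an oriented subgraph for which at least $e^{-W}\Delta^{(m-W)/\Delta}$ permutations map each vertex to itself or to an out-neighbour.
\end{lemma}

\begin{proof}
Remove cycles until a forest remains, and orient each removed cycle. This orients at least $m-W$ edges. Let $B$ be the identity matrix plus the adjacency matrix of the oriented edges, so that $\operatorname{per}B$ counts the permutations in question. Let $P$ be the doubly stochastic matrix with entry $1/\Delta$ for each oriented edge and all remaining weight on the diagonal. By the weighted inequality of arithmetic and geometric means, $\sum_jB_{ij}x_j\ge\prod_j(x_j/P_{ij})^{P_{ij}}$, where zero entries of $P$ are omitted. Hence $\operatorname{per}B\ge e^{-W}\prod_{i,j}P_{ij}^{-P_{ij}}\ge e^{-W}\Delta^{(m-W)/\Delta}$.
\end{proof}

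The second lemma says that large sets of permutations, composed with random permutations in between, can send most of a prescribed set of points to prescribed targets. It is in the spirit of the product decompositions studied by Liebeck et al.~\cite{liebeck12}, but its proof is direct.

\begin{lemma}\label{l:mixing}
Let $W$, $L$, and $k$ be positive integers with $k\ge10^6$ and $kL\ge8\ln W$. For $i\in[k]$, let $A_i$ be a set of at least $e^{WL}$ permutations of $[W]$ under which each point has at most $\Delta^L$ images. Let $\tau_0,\ldots,\tau_k$ be independent uniformly random permutations of $[W]$. If $f$ is an injection from a set of $\ell\le W/1000$ points of $[W]$ into $[W]$, then
$$\EE\max_{\alpha_1\in A_1,\ldots,\alpha_k\in A_k}\big|\{x:\tau_k\alpha_k\tau_{k-1}\cdots\tau_1\alpha_1\tau_0(x)=f(x)\}\big|\ge\frac{3\ell}{4}.$$
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_\ell$ be the domain of $f$, and let $\tau=(\tau_0,\ldots,\tau_k)$. Choose each $\alpha_i$ uniformly from $A_i$, independently of everything else. The {\it trajectory} of a point is the list of its successive images under the $2k+1$ factors. Fix $0\le s<\ell$, let $\cF$ record the trajectories of $x_1,\ldots,x_s$, and put $m=W-s$.

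A value of $\cF$ prescribes $s$ values of each factor. So, given $\cF$, the factors remain independent, and each $\tau_i$ is a uniform bijection between its $m$ unused arguments and its $m$ unused values. On the unused arguments and values of $\alpha_i$, the matrix
$$K_i(u,v)=\Pr(\alpha_i(u)=v\mid\cF)$$
is doubly stochastic. Given $\cF$ and $\tau$, a possible trajectory $\omega$ of $x_{s+1}$ that enters $\alpha_i$ at $u_i$ and leaves it at $v_i$ has probability $p(\omega)=\prod_iK_i(u_i,v_i)$. Let $\mu$ be the resulting distribution of the last point. We show that $\mu$ is, on average, close to uniform.

We begin by showing that $p(\omega)$ is usually small. Let $I_i=-\ln K_i(u_i,v_i)$, without any conditioning. This is a function of $\alpha_i$ and the tuple at which $x_1,\ldots,x_{s+1}$ enter $\alpha_i$. The $k$ tuples are uniform, and they are independent of each other and of $\alpha_1,\ldots,\alpha_k$. So $I_1,\ldots,I_k$ are independent. The mean of $I_i$ is the conditional entropy
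$$H_i(s)=H\big(\alpha_i(U_{s+1})\mid U_1,\ldots,U_{s+1},\alpha_i(U_1),\ldots,\alpha_i(U_s)\big),$$
where $U_1,\ldots,U_W$ is a uniformly random ordering of $[W]$. The function $H_i$ is non-increasing and at most $L\ln\Delta$. By the chain rule,
$$WL\le\ln|A_i|=\sum_{j=0}^{W-1}H_i(j)\le sL\ln\Delta+WH_i(s),$$
and so $\EE I_i\ge L/2$. Each row of $K_i$ has at most $\Delta^L$ non-zero entries, whence $\Pr(I_i\ge L\ln\Delta+y)\le e^{-y}$ for $y\ge0$, and $\EE I_i^2\le(13L)^2$. Since $e^{-kL/4}\le W^{-2}$, Chebyshev's inequality gives
\begin{equation}\label{e:small}
\Pr\big(p(\omega)>W^{-2}\big)\le\Pr\Big(\sum_iI_i<kL/4\Big)\le\frac{16\cdot169}{k}\le\frac1{200}.
\end{equation}

Next, fix $\cF$, choose $\tau$, and run two conditionally independent trajectories of $x_{s+1}$. Put $\kappa_i=m^{-1}\sum_{u,v}K_i(u,v)^2$. If the two trajectories are together before $\tau_{i-1}$, they are together after $\alpha_i$ with probability $\kappa_i$. If they are apart, they enter $\alpha_i$ at a uniform pair of distinct unused points. As the columns of $K_i$ sum to one, they then meet with probability $(1-\kappa_i)/(m-1)$. Let $q_i$ be the probability that they are together after $\alpha_i$, having been apart earlier. Then $q_0=0$ and
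$$q_i\le\kappa_iq_{i-1}+\frac{1-\kappa_i}{m-1},$$
so $q_k\le1/(m-1)$.

Let $\mu'(y)$ be the total probability of the trajectories that end at $y$ and have $p(\omega)\le W^{-2}$. Separating pairs of equal and of different trajectories, we get $\EE\sum_y\mu'(y)^2\le W^{-2}+1/(m-1)$. By~\eqref{e:small}, $\EE\sum_y\mu'(y)\ge199/200$. Since $m-1\ge0.999W$ and $W\ge1000$,
$$W\,\EE\sum_{y\in[W]}\Big(\mu'(y)-\frac1W\Big)^2\le\frac1W+\frac{W}{m-1}-1+\frac1{100}\le\frac1{64}.$$
As $\mu\ge\mu'$, the total variation distance between $\mu$ and the uniform distribution on $[W]$ is at most $\sum_y|\mu'(y)-1/W|$. By the Cauchy--Schwarz inequality, its expectation is at most $1/8$.

Finally, generate $\tau$ first, and then generate the trajectories one at a time. With the trajectory of $x_{s+1}$, generate a target $y_{s+1}$ that, given the past, is uniform on $[W]-\{y_1,\ldots,y_s\}$. Use a coupling that maximises the probability that the trajectory ends at $y_{s+1}$. Overall, this probability is at least $7/8-s/W\ge3/4$. Some choice of $\alpha_1,\ldots,\alpha_k$ realises all $\ell$ trajectories, and $x_j\mapsto y_j$ is a uniformly random injection that is independent of $\tau$. Thus the inequality holds on average over $f$. Because $\tau_k$ is uniform, its left side is the same for all injections $f$ with this domain.
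\end{proof}

\section{The worst case for many phylogenetic trees}\label{sec:many}

Two more lemmas are needed. The first finds a frame with linearly many slots per tree, whatever the shapes of the trees.

\begin{lemma}\label{l:slots}
Let $n$ be sufficiently large, $b=\lceil\log n\rceil$, and $r=160\lceil\log b\rceil^2$. Any $r$ trees on $X$ have a frame with at least $rn/40$ slots and at most $rn/b$ ladders that are not grounded.
\end{lemma}

\begin{proof}
We use the ranks introduced by Strahler~\cite{strahler57}. A leaf has rank $0$. A vertex whose children have ranks $i$ and $j$ has rank $\max\{i,j\}$ if $i\ne j$, and rank $i+1$ otherwise. The vertices of a given positive rank form disjoint directed paths, called {\it strands}, none of which has a vertex below another. Strands of rank one correspond to cherries, and each strand of rank $j+1\ge2$ ends immediately above two strands of rank $j$. So a tree with $c$ cherries has at most $c/2^{j-1}\le n/2^j$ strands of rank $j$, and at most $2c$ strands in total.

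List the leaves whose parents lie on a strand from the bottom up, and call their number its {\it size}. Two equally long runs of at least two consecutive leaves, from strands of different trees, form a ladder. Strands of size less than $b$ and rank more than $2\lceil\log b\rceil$ hold at most $rn/b$ of the $rn$ tokens. Hence one of the following three kinds of strand holds at least $rn/4$ tokens.

(i) {\it Strands of size at most three.} There are at least $rn/12$ strands, and so at least $rn/24$ cherries. Take these as the frame.

(ii) {\it Strands of size at least $b$.} These contain at least $rn/(8b)$ disjoint runs of $b$ consecutive leaves, at most $n/b$ of them in any one tree. In each tree, list the runs by increasing rank, and from the bottom up within a strand. Sort the trees by their number of runs, and pair the first with the second, the third with the fourth, and so on. In each pair, match the runs in order until one list is exhausted. At most $n/b$ runs are left over in total. We get an ordered list of between $(r/8-1)n/(2b)$ and $rn/b$ ladders, each with $b-1$ slots, as required.

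(iii) {\it Strands of size between $4$ and $b-1$ and rank at most $2\lceil\log b\rceil$.} The {\it type} of such a strand consists of its rank and the integer $j$ for which its size lies in $[2^j,2^{j+1})$. Its {\it foot} is the set of its lowest $2^{j-1}$ leaves. There are at most $r/80$ types. Choose a maximal matching of strands in which matched strands have the same type and intersecting feet, and thus belong to different trees. The unmatched strands of one type have disjoint feet, so they hold at most $4n$ tokens. Hence the matched strands hold at least $rn/4-rn/20=rn/5$ tokens. A matched pair holds fewer than $2^{j+2}$ tokens. Starting at a common leaf of its feet, it gives a grounded ladder with $2^{j-1}$ slots. Listed by increasing rank, these ladders are ordered, and they have at least $rn/40$ slots.
\end{proof}

A {\it schedule} over a loopless subgraph of a slot graph is a loopless digraph $H$ with linearly ordered edges, together with a map $\psi:V(H)\to X$, which need not be injective. Each edge is either a {\it slot edge} or an {\it extra edge}, and the following hold.
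\begin{enumerate}[(S1)]
\item Each slot edge $(u,v)$ is assigned its own slot, which joins $\psi(u)$ and $\psi(v)$.
\item Slot edges with a common vertex have different colours.
\item The tail of each extra edge is the head of an earlier edge.
\end{enumerate}
A tree {\it rides} $H$ as follows. It places some of its tokens $(\cT,x)$ on vertices in $\psi^{-1}(x)$. The edges are then processed in order. When $(u,v)$ is processed, its token on $u$, if any, may move to $v$, provided that either it has no token on $v$ or the two tokens form a cherry of the frame, which is then picked.

\begin{lemma}\label{l:ride}
The slots of a schedule $H$ can be closed in $|E(H)|$ steps, during which every tree that is not involved in these slots can ride $H$. Riding tokens that end on the same vertex end with the same label.
\end{lemma}

\begin{proof}
Give each vertex $v$ a current label, initially $\psi(v)$. To process $(u,v)$, use the step that consists of the current labels of $u$ and $v$. These are distinct by (S1) and (S3). The new label becomes the current label of $v$, and it is given to all tokens that are on $v$ or move to $v$. For a riding tree, this is a permitted choice.

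For each slot edge $(u,v)$, initially place the two tokens of its slot on $u$ and $v$. When the edge is processed, move the token on $u$ to $v$. This closes the slot, and we then take its tokens off $H$. By (S2), tokens of different slots that meet on a vertex belong to different trees, so these choices are permitted as well.
\end{proof}

Thus only the extra edges of a schedule cost anything, and their cost is shared by all riding trees.

\begin{theorem}\label{t:many}
There are constants $c,C>0$ such that, for all sufficiently large $n$ and $(\log\log n)^3\le t\le\log n$,
$$c\left(\frac{\log t}{\log\log n}\right)^2\frac{t^2n}{\log n}\le\delta(n,t)\le C\,\frac{t^2n}{\log n}.$$
The second inequality holds for all $t$. In particular, for fixed $\varepsilon>0$ and $(\log n)^\varepsilon\le t\le\log n$, we have $\delta(n,t)=\Theta(t^2n/\log n)$.
\end{theorem}

\begin{proof}
The second inequality is the counting argument of Weller and Zeh~\cite{weller26}. They show that there are at most $n!\,j!\,2^{2n+6j}$ binary networks on $X$ with $j$ reticulations. Each displays at most $2^j$ trees, and there are at least $n!/2$ trees. So, with $h=h(n,t)\le tn$,
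$$(n!/2)^t\le n!\,h!\,2^{2n+(t+6)h+1}.$$
Taking logarithms gives $(t-1)n\log n\le h\log n+O(t^2n)$.

For the first inequality, let $\cP$ be a collection of $t$ trees, and let $r$ be as in Lemma~\ref{l:slots}. Let $D=\lceil t^{1/4}\rceil$, let $\rho$ be the least integer with $D^\rho>\log n$, and set
$$\lambda=2\rho+4,\qquad k=\lfloor\eta t/\lambda\rfloor,\qquad L=\lceil8\ln n/k\rceil,\qquad g=(\lambda+2)L.$$
Here $\eta>0$ is a small absolute constant. For large $n$, we have
$$\lambda=O\Big(\frac{\log\log n}{\log t}\Big),\quad\lambda^2=o(t),\quad rD=o(t),\quad k\ge10^6,\quad 2\le L\le\log n,$$
and $g=\Theta(\lambda^2\log n/t)=o(\log n)$. It suffices to save $\Omega(tn/g)$ reticulations.

Apply Lemma~\ref{l:slots} to $\lfloor t/r\rfloor$ disjoint groups of $r$ trees, and combine the frames. The slot graph has at least $tn/50$ edges. Each vertex has degree at most $t$, and at most $r$ in each colour. At most $tn/\log n=o(tn/g)$ ladders are not grounded. By Lemma~\ref{l:frame}, it remains to close some set of slots with $\Omega(tn/g)$ fewer steps than there are slots in the set.

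Remove edge-disjoint good circuits of length at most $2g$ for as long as possible. If this removes at least $tn/100$ edges, then Lemma~\ref{l:circuit} completes the proof. So assume that the remaining graph $G$, which has no good circuit of length at most $2g$, has at least $tn/100$ edges.

\noindent{\bf Hosts and guests.} Let $\gamma=1/1200$. Declare each colour to be a {\it host} or a {\it guest}, independently and with equal probability. Let $Z$ be the set of vertices that meet at least $\gamma t$ host edges of $G$. At least $tn/200$ edges of $G$ have both ends of degree at least $t/200$. The host degree of such an end has mean at least $3\gamma t$ and variance at most $rt=o(t^2)$. By Chebyshev's inequality, each of these edges is a guest edge with both ends in $Z$ with probability at least $1/3$. Fix a choice for which $Z$ spans at least $2\gamma tn$ guest edges. Then $|Z|\ge4\gamma n$. Set
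$$W=\lfloor(|Z|-\gamma n)/L\rfloor,$$
so that $2\gamma n\le WL\le n$.

A set of at least $\gamma n$ vertices of $Z$ meets at least $\gamma^2tn/2$ host edges. As $rD=o(t)$, we have the following property.

\noindent{\bf (E)} If $U\subseteq Z$ has at least $\gamma n$ vertices and at most $\gamma^2tn/4$ edges are forbidden, then the other host edges contain a tree as in Lemma~\ref{l:tree} in which every edge has an end in $U$.

\noindent{\bf The stages.} We build a schedule from vertex-disjoint {\it stages} $0,1,\ldots,k$, using host edges. Whenever we apply (E), all edges used so far are forbidden.

Each stage has $W$ disjoint directed paths, called {\it tracks} and numbered by $[W]$. A track has $L$ distinguished vertices, its {\it stations}, which include its two ends and have {\it levels} $1,\ldots,L$ in order. The stations of one stage have distinct images in $Z$, with which we identify them. To find the next track, apply (E) to the set $U$ of vertices of $Z$ that are not yet stations of this stage. The resulting tree has a path with $2L$ vertices, at least $L$ of which lie in $U$. Choose $L$ of them as stations, and add a new copy of the subpath between the first and the last to the schedule.

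In each stage other than stage $0$, we also add {\it links}. A link is a path with new internal vertices that joins two stations of the same level. Let $U$ be the set of stations of the stage that have fewer than $\Delta$ links, and suppose that $|U|\ge WL/2$. For each station of the stage, additionally forbid the edges of $G$ at that vertex whose colour already occurs at the station. Apply (E). Each of the $D^\rho>L$ vertices at depth $\rho$ has a child or grandchild in $U$, and two of these stations have the same level. The path between them has between $4$ and $\lambda$ edges, and hence at least three colours. Add a copy of it as a link, and repeat. When $|U|<WL/2$, the stage has at least $\Delta WL/4$ links.

Each stage uses at most $2WL+\lambda\Delta WL/2\le\lambda\Delta n$ edges. So the number of forbidden edges never exceeds
$$(k+1)\lambda\Delta n+(\Delta+2)rn\le2\eta\Delta tn+o(tn),$$
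and (E) applies throughout if $\eta\le\gamma^2/(16\Delta)$. By construction, (S1) and (S2) hold. Every cycle in a stage contains a whole link, so it maps to a good circuit of $G$. Hence no stage has a cycle of length at most $2g$.

\noindent{\bf The permutations of a stage.} Fix a stage $i\ge1$. The links of level $j$ define a graph on $[W]$ with maximum degree at most $\Delta$, and this graph is simple because there are no short cycles. Orient some of these links as in Lemma~\ref{l:permanent}, and discard the others. Let $\Pi_j$ be the set of permutations counted by that lemma. Then
$$\prod_{j=1}^L|\Pi_j|\ge e^{-WL}\Delta^{(\Delta WL/4-WL)/\Delta}\ge e^{WL}.$$
Order the edges of the stage level by level. At level $j$, put the first edges of all links first, then the remaining edges of each link in order, and then the track edges that lead to level $j+1$. Suppose that a riding tree has at most one token at the start of each track. For any $\pi_1\in\Pi_1,\ldots,\pi_L\in\Pi_L$, it can move these tokens to the ends of the tracks according to $\pi_L\cdots\pi_1$, since at each level all departures precede all arrivals.

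Let $A_i$ be the set of these products. Each point has at most $\Delta^L$ images under $A_i$. A token follows a path with at most $2L+\lambda L=g$ edges. As the stage has no cycle of length at most $2g$, this path is determined by its ends. Thus the product determines $\pi_1,\ldots,\pi_L$, and $|A_i|\ge e^{WL}$.

\noindent{\bf Choosing the guests.} Call a guest edge {\it available} if both of its ends are stations of stage $0$. Fewer than $\gamma n+L$ vertices of $Z$ are not such stations, so at least $\gamma tn/2$ edges are available. The ends of an available edge lie on different tracks, for otherwise it would form a good circuit of length at most $2L$ with part of a track.

Let $S$ be a maximal set of available edges in which each tree has at most $\lfloor W/1000\rfloor$ tokens, and at most one token on each track of stage $0$. Every available edge has a token that either belongs to a tree that has reached the first limit or shares its tree and track with a token of $S$. Therefore
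$$\frac{\gamma tn}{2}\le2|S|\left(\frac{n}{\lfloor W/1000\rfloor}+L\right).$$
As $W\ge2\gamma n/L$, it follows that $|S|\ge c_1tn/L\ge c_1tW$, where $c_1>0$ is an absolute constant that does not depend on $\eta$.

Each slot in $S$ shares a tree with fewer than $W/500$ others. So we can greedily give each slot a positive integer $j\le W/2$ such that slots that share a tree get different integers. Give its two tokens the targets $2j-1$ and $2j$. For each tree, this defines an injection from at most $W/1000$ tracks of stage $0$ into $[W]$. By Lemma~\ref{l:mixing} and linearity of expectation, there is one choice of $\tau_0,\ldots,\tau_k$ such that, if each tree chooses its own $\alpha_1,\ldots,\alpha_k$ optimally, at most $|S|/2$ of the $2|S|$ tokens miss their targets. Let $S'$ be the set of slots both of whose tokens reach their targets. Then $|S'|\ge|S|/2$.

\noindent{\bf Completing the schedule.} Process the stages in order, the edges of stage $0$ being ordered along its tracks. After stage $i<k$, insert an extra edge from the end of each track $x$ to the start of track $\tau_i(x)$ of stage $i+1$. After stage $k$, insert, for each $j\le W/2$, an extra edge from the end of its track $\tau_k^{-1}(2j-1)$ to the end of its track $\tau_k^{-1}(2j)$. Since $L\ge2$, condition (S3) holds.

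The guest trees are involved in no slot of the schedule. Place the tokens of $S'$ on their stations in stage $0$, and let each guest tree ride according to its chosen permutations. The last extra edges bring together the two tokens of every slot in $S'$. By Lemma~\ref{l:ride}, this closes $S'$ and all slots of the schedule, using one step for each slot of the schedule and one for each extra edge. If $\eta\le c_1/8$, the number of extra edges is at most
$$(k+1)W\le2\eta tW\le|S|/4.$$
We have therefore saved at least $|S|/4\ge c_1tn/(4g)$ steps, as required.
\end{proof}

We can now say exactly when the trivial network is asymptotically optimal in the worst case. The sufficiency of both conditions below is due to Weller and Zeh~\cite{weller26}.

\begin{corollary}\label{c:thresholds}
Let $t=t(n)\ge2$. Then
\begin{enumerate}[{\rm (i)}]
\item $h(n,t)=(t-1)n-o(n)$ if and only if $t=o(\sqrt{\log n})$, and
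\item $h(n,t)=(1-o(1))(t-1)n$ if and only if $t=o(\log n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Sufficiency follows from $\delta(n,t)=O(t^2n/\log n)$. Suppose that, for some $0<a\le1$, we have $t\ge a\sqrt{\log n}$ for infinitely many $n$. For these $n$, Theorem~\ref{t:many} gives $\delta(n,t)\ge\delta(n,\lfloor a\sqrt{\log n}\rfloor)=\Omega(n)$. Similarly, if $t\ge t'=\lfloor a\log n\rfloor$ for infinitely many $n$, then~\eqref{e:super} and Theorem~\ref{t:many} give $\delta(n,t)\ge\lfloor t/t'\rfloor\,\delta(n,t')=\Omega(tn)$ for these $n$.
\end{proof}

\end{document}
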